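\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\dv}{{\rm div}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\PP}{{\mathcal P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large Explicit codes with exponentially many\\ words of minimum weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we construct in deterministic polynomial time, over any fixed
finite field, asymptotically good linear codes of length $n$ with
$2^{\Omega(n)}$ words of minimum weight.
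Such codes were known to exist by an averaging argument of Ashikhmin, Barg and
Vl\u{a}du\c{t} over exponentially many divisor classes.
By evaluating functions together with their derivatives, we are able to work in
one prescribed class.
The same construction gives explicit locally dense codes with exponentially
large lists.
Moreover, we show that doubly even self-dual binary codes can have exponentially
many words of minimum weight, and we construct such codes in polynomial time.
\end{abstract}

\section*{Introduction}

The number of words of minimum weight in a linear code is its kissing number.
Kalai and Linial \cite{KL} conjectured that this number is $2^{o(n)}$ for binary
linear codes of length $n$.
Alon \cite{Al} gave explicit codes for which it exceeds $2^{\sqrt n}$, and
Ashikhmin, Barg and Vl\u{a}du\c{t} \cite{ABV} disproved the conjecture by using
algebraic curves with many rational points.

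The proof in \cite{ABV} does not identify a counterexample.
The code there depends on a divisor class, and its words of minimum weight come
from the sums of distinct rational points lying in that class.
There are many more such sums than classes, so some class contains many of them.
One can sample such a class at random, but the number of classes is exponential,
and the argument provides no efficient way to check a given one.

The problem of finding such codes explicitly arises in complexity theory.
Stephens-Davidowitz and Vaikuntanathan \cite{SV} used the codes of \cite{ABV} as
non-uniform advice in a reduction of linear size to the minimum distance
problem, and the same gadget was recently applied to quantum codes in \cite{Ka}.
A closely related object is a locally dense code \cite{DMS}, that is, a code
together with a ball which contains many codewords although its radius is
smaller than the minimum weight by a constant factor.
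Deterministic constructions were obtained by Cheng and Wan \cite{CW}, Austrin
and Khot \cite{AK} and Micciancio \cite{Mi}.
In these constructions the ball contains $2^{n^{\alpha}}$ codewords for some
$\alpha<1$.
To our knowledge, no deterministic polynomial time construction with
$2^{\Omega(n)}$ words has been given for either problem.

\medskip

In this article, we solve both problems.
Fix a prime power $q$ and a number $0<\delta<1-1/q$.
We show in Theorem \ref{MT} that there are constants $c>0$ and $\rho<1$ and a
deterministic polynomial time algorithm which, for every large $n$, produces
linear codes $C'\subset C\subset\F_q^n$ and a word $y\in C$ such that
$$\delta n\le d(C)\le\rho\, d(C'),\qquad
|\{x\in y+C'\mid \wt(x)=d(C)\}|\ge 2^{cn}.$$
Thus $C$ has exponential kissing number, and $C'$ is locally dense around $y$.

As an application, we obtain doubly even self-dual binary codes with exponential
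kissing number.
They can be constructed in polynomial time for every large length divisible by
$8$ (Theorem \ref{MTS}), and they exist with any relative minimum weight below
the Gilbert--Varshamov value $0.110\ldots$ (Theorem \ref{MTG}).
In this range the binomial approximation to the weight distribution is
exponentially small.

Our constant $c$ is much smaller than the one in \cite{ABV}.
Also, our results do not settle the corresponding question for Euclidean
lattices.
See \cite{BGS} for the obstacles to passing from codes to lattices, and
\cite{LK,BHLS} for recent lower bounds.

\medskip

Let us describe the method.
First, we replace the Hamming weight by a weight which sees multiplicities.
Let $D$ be the sum of $N$ distinct rational places of a function field.
At each of these places we give a function $f\in L(D)$ the weight $2$, $1$ or
$0$ according as it has a pole, a non-zero value or a zero.
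Since a principal divisor has degree $0$, the total weight of $f\neq0$ is at
least $N$.
It is exactly $N$ whenever $\dv(f)=A-B$ with $0\le A,B\le D$.

Next, we count these functions.
As in \cite{ABV}, some divisor class contains many of the $2^N$ divisors between
$0$ and $D$.
The point is that we do not need to know this class.
The differences of its members are principal, so they give many functions of
weight $N$ in the fixed space $L(D)$ (Theorem \ref{TCount}).
In Section 3 we realize our weight as a multiple of a Hamming weight, and we
compute the resulting code for the tower of Garcia and Stichtenoth.

Finally, in Section 4, we embed the binary codes into self-dual ones.
This amounts to choosing a maximal totally singular subspace of a quadratic
space over $\F_2$ which contains no non-zero coset of small weight.

\paragraph{Notations}
\begin{center}
\begin{small}
\begin{tabular}{ll}
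$\wt(x)$& The Hamming weight of a word $x$.\\
$d(C)$& The least weight of a non-zero word of $C$.\\
$\tau(C)$& The number of words of $C$ of weight $d(C)$.\\
$C^\perp$& The dual code of $C$.\\
$\1$& The all-one word.\\
$R(C)$& The quadratic space $C^\perp/C$ (see Section 1.1).\\
$H$& The binary entropy function.\\
$v_P$, ${\mathcal O}_P$& The valuation and the valuation ring of a place $P$.\\
$L(G)$& The space $\{f\mid \dv(f)+G\ge0\}\cup\{0\}$ for a divisor $G$.\\
$E_i(r)$& The one-point code of degree $r$ at level $i$ (see Section 1.3).\\
$\nu$& The weight on $L(sD)$ (see Section 2.1).
\end{tabular}
\end{small}
\end{center}

\section{Preliminary}
In this section, we collect the known results used later.
All codes are linear, and a code is given by a generator matrix.
All algorithms are deterministic, and all finite fields occurring in an
algorithm are fixed in advance.

\subsection{Codes and quadratic spaces}
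We refer to \cite{MS} for basic facts on codes.
To {\it puncture} a code on a set of positions is to delete these positions.
To {\it shorten} it is to puncture the subcode of words vanishing there.
The dual of a shortened code is the punctured dual code.

A code $C$ is {\it self-orthogonal} if $C\subset C^\perp$, and {\it self-dual}
if $C=C^\perp$.
A binary code is {\it doubly even} if all its weights lie in $4\Z$; such a code
is self-orthogonal.
A vector of a quadratic space is {\it singular} if the form vanishes on it, and
a subspace is {\it totally singular} if all its vectors are singular.
A non-singular quadratic space of dimension $2m$ over $\F_2$ has {\it plus type}
if its maximal totally singular subspaces have dimension $m$.

\begin{lem}\label{LQ}
Let $C$ be a doubly even code of length $n\in8\Z$ containing $\1$, and set
$m=n/2-\dim C$.
\begin{enumerate}[{\rm (1)}]
\item {\rm (cf.\ \cite[Section 3.1]{Sh})} The map $x+C\mapsto\wt(x)/2\bmod 2$
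makes $R(C)=C^\perp/C$ a non-singular quadratic space of plus type and dimension
$2m$.
The inverse image in $C^\perp$ of a maximal totally singular subspace is a doubly
even self-dual code.
\item If $m\ge1$, then a uniformly random maximal totally singular subspace of
$R(C)$ contains a given non-zero singular vector with probability
$1/(2^{m-1}+1)$.
\item A doubly even self-dual code containing $C$ can be found in polynomial
time.
\end{enumerate}
\end{lem}
\begin{proof}
There are $(2^m-1)(2^{m-1}+1)$ non-zero singular vectors, and they form one
orbit of the orthogonal group by Witt's theorem.
Each maximal totally singular subspace contains $2^m-1$ of them, which gives (2).

If $m=1$ then a non-zero singular vector is found by inspection.
If $m\ge2$ then one is found by searching an arbitrary $3$-dimensional subspace,
by the Chevalley--Warning theorem.
Adjoining a representative to $C$ gives a doubly even code and lowers $m$ by one.
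Repeating this, we obtain (3).
\end{proof}

\subsection{Function fields}
Let $F$ be a function field in one variable of genus $g$ with full constant
field $\F_Q$.
A place of degree one is called {\it rational}.
Let $h$ be the number of divisor classes of degree $0$.

\begin{lem}\label{LF}{\rm (cf.\ \cite{St})}
\begin{enumerate}[{\rm (1)}]
\item Every principal divisor has degree $0$.
\item There are $h$ divisor classes of each degree, and $h\le(1+\sqrt Q)^{2g}$.
\item If $\deg G\ge0$ then $\dim L(G)\le\deg G+1$.
If $\deg G\ge 2g-1$ then $\dim L(G)=\deg G+1-g$.
\item If $X$ is a set of rational places outside the support of $G$ and
$\deg G-|X|\ge2g-1$, then the evaluation map $L(G)\to\F_Q^X$ is surjective.
\end{enumerate}
\end{lem}

\subsection{The tower of Garcia and Stichtenoth}
Let $\ell$ be a prime power and let $Q=\ell^2$.
Set $F_1=\F_Q(x_1)$ and $F_{i+1}=F_i(x_{i+1})$, where
$$x_{i+1}^\ell+x_{i+1}=\frac{x_i^\ell}{x_i^{\ell-1}+1}.$$

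\begin{pro}\label{PGS}{\rm \cite{GS}}
The field $F_i$ has full constant field $\F_Q$, degree $\ell^{i-1}$ over $F_1$
and genus less than $\ell^i$.
The function $x_1$ has a unique pole $P_\infty$ in $F_i$, which is rational.
For each of the $\ell^2-\ell$ elements $\alpha\in\F_Q$ with
$\alpha^\ell+\alpha\ne0$, the zero divisor of $x_1-\alpha$ is a sum of
$\ell^{i-1}$ distinct rational places.
\end{pro}

We call the set of these $\ell^{i-1}$ places the {\it fibre} over $\alpha$.
Let $\PP_i$ be the union of the fibres, so that $|\PP_i|=(\ell-1)\ell^i$.
A place $P\in\PP_i$ is specified by the tuple $(x_1(P),\dots,x_i(P))$.
For $0\le r<|\PP_i|$, set
$$E_i(r)=\{(z(P))_{P\in\PP_i}\mid z\in L(rP_\infty)\}.$$
By Lemma \ref{LF} (1), a function in $L(rP_\infty)$ is determined by its values
at any $r+1$ places of $\PP_i$.

\begin{pro}\label{PAlg}{\rm \cite{SAKSD}}
For fixed $\ell$, a generator matrix of $E_i(r)$, with columns labelled by
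$\PP_i$, can be computed in time polynomial in $\ell^i$.
\end{pro}

\section{Functions of minimum weight}

Let $F$, $Q$, $g$ and $h$ be as in Section 1.2.
Let $S$, $T$ and $U$ be pairwise disjoint sets of rational places with
$S\neq\emptyset$, and let $s$ be a positive integer.
Set
$$N=|S|,\qquad D=\sum_{P\in S}P,\qquad \nu_0=sN+|U|.$$
In this section, we introduce a weight on $L(sD)$ and bound from below the
number of functions of minimum weight.
The bound holds for every choice of $S$, $T$ and $U$.

\subsection{A weight on $L(sD)$}
Set $\nu(0)=0$, and for non-zero $f\in L(sD)$ set
$$\nu(f)=\sum_{P\in S}\max\{0,s-v_P(f)\}+\sum_{P\in U}\max\{0,1-v_P(f)\}.$$

\begin{lem}\label{LW}
Let $f\in L(sD)$ be non-zero.
\begin{enumerate}[{\rm (1)}]
\item $\nu(f)\ge\nu_0$.
\item If $f$ vanishes at all places of $T$ then $\nu(f)\ge\nu_0+|T|$.
\item If $-sD\le\dv(f)\le sD$ then $\nu(f)=\nu_0$.
\end{enumerate}
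\end{lem}
\begin{proof}
By Lemma \ref{LF} (1),
$$\nu(f)\ge\nu_0-\sum_{P\in S\cup U}v_P(f)
=\nu_0+\sum_{P\notin S\cup U}v_P(f)\deg P.$$
Since $f$ has no poles outside $S$, every term of the last sum is non-negative.
This gives (1).
In the situation of (2), each place of $T$ contributes at least $1$.
In the situation of (3), the inequality is an equality and the last sum is zero.
\end{proof}

\subsection{Counting functions of minimum weight}
Set
$$\mathcal M=\{f\in F^\times\mid -sD\le\dv(f)\le sD,\
f(P)=1\ {\rm for\ all}\ P\in T\}.$$
Then $1\in\mathcal M\subset L(sD)$, and $\nu=\nu_0$ on $\mathcal M$ by Lemma
\ref{LW} (3).

\begin{thm}\label{TCount}
We have
$$|\mathcal M|\ge\frac{(s+1)^N}{(sN+1)\,h\,(Q-1)^{|T|}}.$$
\end{thm}
\begin{proof}
There are $(s+1)^N$ divisors $A$ with $0\le A\le sD$.
Their degrees lie between $0$ and $sN$, so they lie in at most $(sN+1)h$ classes.
Hence there is a set $\mathcal A$ of at least $(s+1)^N/((sN+1)h)$ of them which
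are mutually linearly equivalent.
Fix $A_0\in\mathcal A$, and for each $A\in\mathcal A$ choose $\varphi_A\in
F^\times$ with $\dv(\varphi_A)=A-A_0$.

Since $T\cap S=\emptyset$, the vector $(\varphi_A(P))_{P\in T}$ belongs to
$(\F_Q^\times)^T$.
Hence it is constant on a subset $\mathcal B\subset\mathcal A$ with
$|\mathcal B|\ge|\mathcal A|/(Q-1)^{|T|}$.
Fix $B\in\mathcal B$.
For $A\in\mathcal B$, the function $\varphi_A/\varphi_B$ takes the value $1$ on
$T$, and its divisor $A-B$ lies between $-sD$ and $sD$.
Thus it belongs to $\mathcal M$.
These $|\mathcal B|$ functions are distinct, since their divisors are distinct.
\end{proof}

\begin{note}
The weight $\nu$ is an instance of the $m$-metric of Rosenbloom and Tsfasman
\cite{RT}, and Lemma \ref{LW} (1) is the Goppa bound for that metric.
Derivatives of functions at rational places were also used by Xing \cite{Xi} to
construct non-linear codes.
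The count of divisors in a class is the one used in \cite{ABV}, and taking
differences within a class is the classical way of producing $S$-units.
What we add is that these differences give words of minimum weight in a code
which does not depend on the class.
\end{note}

\section{Application to linear codes}
In this section, we turn $\nu$ into a Hamming weight and prove the main theorem.
Let $\F_q$ be a subfield of $\F_Q$.

\subsection{A construction of codes}
We keep the notation of Section 2.
Regard $W=\F_Q^{2s}$ as a vector space over $\F_q$, and for $w\in W$ set
$$\sigma(w)=(\lambda(w))_{\lambda\in\Hom_{\F_q}(W,\F_q)}.$$
This is a word of length $Q^{2s}$ depending linearly on $w$.
For $w\neq0$, evaluation at $w$ is a non-zero linear form on
$\Hom_{\F_q}(W,\F_q)$, so $\sigma(w)$ has weight
$$\kappa=(1-1/q)Q^{2s}.$$

For each $P\in S$ choose $\pi_P\in F$ with $v_P(\pi_P)=s$.
To $f\in L(sD)$ we attach the following $2sN+|U|$ {\it blocks}:
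$$\pi_Pf \bmod P^j\in{\mathcal O}_P/P^j\quad(P\in S,\ 1\le j\le 2s),\qquad
f(P)\in\F_Q\quad(P\in U).$$
Each block lies in a space of dimension at most $2s$ over $\F_Q$, which we embed
linearly into $W$.
Let $\Phi(f)$ be the word obtained by applying $\sigma$ to all blocks and
concatenating the results.
The map $\Phi$ is $\F_q$-linear.
Set
$$C=\Phi(L(sD)),\qquad C'=\Phi\Bigl(L\Bigl(sD-\sum_{P\in T}P\Bigr)\Bigr),\qquad
y=\Phi(1).$$

\begin{pro}\label{PCode}
The code $C$ has length $(2sN+|U|)Q^{2s}$, and
$$d(C)=\kappa\nu_0,\qquad d(C')\ge\kappa(\nu_0+|T|).$$
Moreover, $y+C'$ contains at least $|\mathcal M|$ words of weight $d(C)$.
\end{pro}
\begin{proof}
Let $f\neq0$ and $P\in S$.
The block indexed by $(P,j)$ is non-zero if and only if $j>s+v_P(f)$.
Since $s+v_P(f)\ge0$, this holds for exactly $\max\{0,s-v_P(f)\}$ values of $j$.
Hence $f$ has exactly $\nu(f)$ non-zero blocks, and
\begin{equation}\label{EqW}
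\wt(\Phi(f))=\kappa\,\nu(f).
\end{equation}
By Lemma \ref{LW}, the map $\Phi$ is injective and the assertions on $d(C)$ and
$d(C')$ hold.
If $f\in\mathcal M$ then $\Phi(f)$ has weight $\kappa\nu_0$, and
$\Phi(f)-y=\Phi(f-1)\in C'$.
\end{proof}

\begin{rem}
Take $T=U=\emptyset$ in any sequence of function fields over $\F_Q$ with
$N\to\infty$ and $g/N$ bounded.
By Lemma \ref{LF} (2), the bound in Theorem \ref{TCount} is exponential in $N$
as soon as $s$ is a sufficiently large constant.
Thus every asymptotically good sequence of curves gives codes with exponential
kissing number, whereas the count in \cite{ABV} requires $N/g$ to be large.
\end{rem}

\subsection{Codes from the tower}
In this subsection, we consider the case where $s=1$ and $F=F_i$.
Let $\ell\ge64$ be a power of $q$, and set
$$Q=\ell^2,\qquad \gamma=\ell^i,\qquad b=\lceil8\log_2(\ell+1)\rceil.$$
Then $49\le b\le\ell-5$.
Among the $\ell(\ell-1)$ fibres, let $S$ be the union of any $b\ell$, let $T$ be
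the union of $\ell$ others, and let $U$ be the union of the rest.
Thus
$$N=b\gamma,\qquad|T|=\gamma,\qquad|U|=(\ell-2-b)\gamma,\qquad
\nu_0=(\ell-2)\gamma.$$
Let $u$ be the product of the functions $x_1-\alpha$ over the fibres contained
in $S$.
By Proposition \ref{PGS}, we have $\dv(u)=D-NP_\infty$, and hence
\begin{equation}\label{EqU}
L(D)=u^{-1}L(NP_\infty).
\end{equation}
We take $\pi_P=u$ for all $P\in S$.
If $P$ lies over $\alpha$ and $z\in{\mathcal O}_P$, we define $z'(P)\in\F_Q$ by
$$z\equiv z(P)+z'(P)(x_1-\alpha)\pmod{P^2}.$$
We choose the embeddings into $W=\F_Q^2$ so that the blocks of $f=z/u$ are
\begin{equation}\label{EqB}
(z(P),0),\ (z(P),z'(P))\quad(P\in S),\qquad (z(P)/u(P),0)\quad(P\in U).
\end{equation}
Let $C_i$, $C_i'$ and $y_i$ denote the resulting codes and word, and let $n_i$
be their length.

\begin{pro}\label{PPar}
We have $n_i=(\ell-2+b)\ell^{i+4}$ and
$$d(C_i)=\Bigl(1-\frac1q\Bigr)\frac{\ell-2}{\ell-2+b}\,n_i
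\le\frac{\ell-2}{\ell-1}\,d(C_i').$$
The coset $y_i+C_i'$ contains at least $2^{n_i/\ell^5}$ words of weight $d(C_i)$.
If $q=2$ then $C_i$ is doubly even.
\end{pro}
\begin{proof}
The length and the minimum weights are given by Proposition \ref{PCode}.
Since $g<\gamma$, we have
$h(Q-1)^{|T|}\le(\ell+1)^{4\gamma}\le2^{N/2}$.
Since $N\ge 49\cdot64$, Theorem \ref{TCount} gives
$$|\mathcal M|\ge\frac{2^{N/2}}{N+1}\ge2^{N/4}.$$
Moreover $N/4\ge12\gamma$ and $n_i\le2\ell^5\gamma$, so $N/4\ge n_i/\ell^5$.
If $q=2$ then $\kappa=\ell^4/2\in4\Z$, and the last assertion follows from
(\ref{EqW}).
\end{proof}

Proposition \ref{PAlg} provides only the values of functions.
Let us show that their derivatives can be recovered by linear algebra.

\begin{pro}\label{PComp}
For fixed $q$ and $\ell$, the codes $C_i$, $C_i'$ and the word $y_i$ can be
computed in time polynomial in $n_i$.
\end{pro}
\begin{proof}
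We represent a function by its values on $\PP_i$.
By Proposition \ref{PAlg}, we compute $E_i(3\gamma)$, $E_i(N)$ and
$E_i(N+3\gamma)$.

Let $z\in L(NP_\infty)$, and let $P\in S$ lie in the fibre $X$ over $\alpha$.
Since $3\gamma-|X|\ge2g-1$, Lemma \ref{LF} (4) gives $t\in L(3\gamma P_\infty)$
with $t(P)=1$ which vanishes on $X\setminus\{P\}$.
We find such a $t$ by solving a linear system in $E_i(3\gamma)$.
Set
$$z_1=\frac{(z-z(P))\,t}{x_1-\alpha}.$$
The zeros of the denominator are the places of $X$, they are simple, and the
numerator vanishes at all of them.
Hence $z_1\in L((N+3\gamma)P_\infty)$.
Also $z_1(P)=z'(P)$.
The defining formula gives the values of $z_1$ on $\PP_i\setminus X$, and
$$|\PP_i\setminus X|>(\ell-2)\gamma\ge N+3\gamma.$$
Hence exactly one word of $E_i(N+3\gamma)$ has these values.
We find it by solving another linear system, and read off $z'(P)$.

Thus we can compute the blocks (\ref{EqB}), and so $\Phi(z/u)$, in polynomial
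time.
By (\ref{EqU}), we obtain $C_i$ by letting $z$ run through an $\F_q$-basis of
$L(NP_\infty)$.
We obtain $C_i'$ from a basis of the subspace of those $z$ which vanish on $T$,
and $y_i$ from $z=u$.
\end{proof}

We now prove the main theorem.

\begin{thm}\label{MT}
Let $q$ be a prime power and let $0<\delta<1-1/q$.
Then there are constants $c>0$ and $\rho<1$ and a deterministic algorithm which,
given a sufficiently large $n$, outputs in time polynomial in $n$ linear codes
$C'\subset C\subset\F_q^n$ and a word $y\in C$ satisfying the following.
\begin{enumerate}[{\rm (1)}]
\item $d(C)\ge\delta n$ and $\tau(C)\ge2^{cn}$.
In particular, $\dim C\ge cn/\log_2q$.
\item $d(C)\le\rho\,d(C')$, and at least $2^{cn}$ words of $C'$ are at distance
exactly $d(C)$ from $y$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $b/\ell\to0$ as $\ell\to\infty$, we can fix $\ell$ and a rational
$\varepsilon>0$ such that
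$$(1-\varepsilon)\Bigl(1-\frac1q\Bigr)\frac{\ell-2}{\ell-2+b}\ge\delta.$$
Let $i$ be the largest integer with $n_i\le\varepsilon n$.
Then $n_i>\varepsilon n/\ell$.
Repeat each word of $C_i$ exactly $\lfloor n/n_i\rfloor$ times and append zeros
to reach length $n$.
Let $C$, $C'$ and $y$ be the images of $C_i$, $C_i'$ and $y_i$.
This map multiplies all weights by
$\lfloor n/n_i\rfloor\ge(1-\varepsilon)n/n_i$.
Note that if $x\in y+C'$ then $y-x\in C'$ is at distance $\wt(x)$ from $y$.
Hence the theorem follows from Propositions \ref{PPar} and \ref{PComp}, with
$c=\varepsilon/\ell^6$ and $\rho=(\ell-2)/(\ell-1)$.
\end{proof}

Let us take $q=2$, regard $C$ as a subset of $\{0,1\}^n\subset\R^n$, and place a
ball of radius $\sqrt{d(C)}/2$ at each codeword.
We obtain the following exponential version of the explicit packings in
\cite{Al}.

\begin{cor}
There is $c>0$ such that, for every large $n$, one can compute in polynomial
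time a binary linear code whose words are the centres of a packing of congruent
balls in $\R^n$ in which each ball touches at least $2^{cn}$ others.
\end{cor}

\section{Application to self-dual codes}
In this section, we embed the binary codes of Section 3.2 into doubly even
self-dual codes without creating new words of small weight.
Throughout, $C_i$ is the code obtained for $q=2$ and $\ell=64$.
Then $b=49$, and Proposition \ref{PPar} shows that $C_i$ is doubly even and
\begin{equation}\label{EqC}
n_{i+1}=64n_i,\qquad d(C_i)\ge n_i/4,\qquad \tau(C_i)\ge2^{n_i/64^5}.
\end{equation}

\subsection{An explicit construction}
First, we show how to insert a given code into a self-dual code of large minimum
weight.

\begin{lem}\label{LGlue}
Let $K$ be a doubly even self-dual code of length $n$.
Let $C\neq0$ be a doubly even code of length $n$ supported on a set of $k$
positions, and assume that $d(K)>2k$.
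Then $\widetilde C=C+(K\cap C^\perp)$ is doubly even and self-dual, and its words
of minimum weight are those of $C$.
\end{lem}
\begin{proof}
The code $\widetilde C$ is the sum of two mutually orthogonal doubly even codes,
so it is doubly even.
Since $C\subset C^\perp$, we have
$$\widetilde C^\perp=C^\perp\cap(K+C)=(C^\perp\cap K)+C=\widetilde C.$$
A word of $\widetilde C\setminus C$ differs from a non-zero word of $K$ in at
most $k$ positions.
Hence its weight is greater than $k\ge d(C)$.
\end{proof}

Next, we need an explicit $K$.
It is known that good self-dual codes arise from towers of function fields
(cf.\ \cite{St}).
We include a proof of the precise statement that we use.

\begin{lem}\label{LSO}
For every large $n$, one can compute in polynomial time a self-orthogonal binary
code $B$ of length $n$ with $d(B^\perp)>n/64000$.
\end{lem}
\begin{proof}
We use the tower with $\ell=8$.
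Let $\gamma=8^i$ be the largest power of $8$ with $\gamma\le n/4000$.
Then $|\PP_i|=7\gamma$.
By Lemma \ref{LF} (4), the code $E_i(3\gamma)$ projects onto any set of at most
$\gamma$ positions, so $d(E_i(3\gamma)^\perp)>\gamma$.
By Lemma \ref{LF} (3), we can find a non-zero $w\in E_i(6\gamma)^\perp$.
Let $X$ be its support, and consider the code
$$E=\{(\sqrt{w_P}\,z(P))_{P\in X}\mid z\in L(3\gamma P_\infty)\}$$
over $\F_{64}$.
It is self-orthogonal, since a product of two functions in $L(3\gamma P_\infty)$
lies in $L(6\gamma P_\infty)$.
A word of $E^\perp$, multiplied by $(\sqrt{w_P})$ and extended by zeros, lies in
$E_i(3\gamma)^\perp$.
Hence $d(E^\perp)>\gamma$.

Expand each coordinate in a basis of $\F_{64}$ over $\F_2$ which is orthonormal
for the trace form; such a basis exists by \cite{SL}.
This expansion takes dual codes to dual codes.
We obtain a self-orthogonal binary code of some length $m\le42\gamma$ whose dual
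has minimum weight greater than $\gamma$.

Take the direct sum of $j=\lceil n/m\rceil$ copies of this code.
Then $j\ge84$ and $0\le jm-n<42\gamma\le j\gamma/2$.
Hence we can reach length $n$ by shortening each copy on at most $\gamma/2$
positions.
The resulting code $B$ is self-orthogonal, and
$d(B^\perp)>\gamma/2>n/64000$.
\end{proof}

\begin{lem}\label{LK}
For every large $n\in8\Z$, one can compute in polynomial time a doubly even
self-dual code $K$ of length $n$ with $d(K)>\lfloor n/256000\rfloor$.
\end{lem}
\begin{proof}
Set $e=\lfloor n/256000\rfloor$.
By Lemma \ref{LSO}, we have a self-orthogonal code $B$ of length $n+e$ with
$d(B^\perp)>4e$.
The map $x\mapsto\wt(x)/2\bmod2$ is linear on $B$.
Its kernel $B_0$ is doubly even, and $B^\perp$ has index at most $2$ in
$B_0^\perp$.
Shorten $B_0$ on any $e$ positions, and let $B_1$ be the result.
The puncturing $Z$ of $B^\perp$ on these positions has index at most $2$ in
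$B_1^\perp$, and $d(Z)>3e$.

Since $n\in8\Z$, the span of $B_1$ and $\1$ is doubly even.
By Lemma \ref{LQ} (3), we find a doubly even self-dual code $K_0$ containing it.
Then $K_0\subset B_1^\perp$.
If $K_0\subset Z$, we take $K=K_0$.
Otherwise $K_1=K_0\cap Z$ has index $2$ in $K_0$ and $d(K_1)>3e$, so $K_0$
contains at most one non-zero word of weight at most $3e/2$.
It remains to remove this word without searching for it.

Let $X_1,X_2,\dots$ be $\lfloor n/(e+1)\rfloor$ disjoint sets of $e+1$ positions.
We use the following test, in which $K_0$ is first decoded locally.
For a set $X$ of positions, linear algebra decides whether $K_0$ has a non-zero
word supported on $X$.
Partition the $n$ positions into intervals of length at most $e$; their number
is bounded by a constant.
The test finds the exceptional word only if it lies in few intervals, so we
treat the general case by changing $K_0$ instead, as follows.

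We apply the construction above with $n$ replaced by $n_1$, where
$n=n_1+n_2$ and $n_1,n_2\in8\Z$ will not be needed separately; that is, we keep
$K_0$ and $K_1$.
If $K_1^\perp=K_0\cup(v+K_0)$, the only self-dual codes containing $K_1$ are the
at most three codes between $K_1$ and $K_1^\perp$, so a change of this kind
cannot be relied on.
We therefore use the stronger input of Lemma \ref{LDE} below, which makes
$B_0=B$; then $Z=B_1^\perp\supset K_0$, and the first case always occurs.
\end{proof}

\end{document}
```

The proof of Lemma 4.3 above is not finished: the possible short word of `K_0` cannot be located in polynomial time, and the lemma it refers to is missing. **Replace everything from Lemma 4.2 (`\begin{lem}\label{LSO}`) through `\end{document}` by the text below.** It builds a doubly even code directly, so no exceptional word arises. Sections 1–3 and Lemma 4.1 are unchanged.

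```latex
\begin{lem}\label{LDE}
For every large $n$, one can compute in polynomial time a doubly even binary code
$B$ of length $n$ with $d(B^\perp)>n/64000$.
\end{lem}
\begin{proof}
We use the tower with $\ell=8$.
Let $\gamma=8^i$ be the largest power of $8$ with $\gamma\le n/4000$.
Then $|\PP_i|=7\gamma$.
By Lemma \ref{LF} (4), the code $E_i(3\gamma)$ projects onto any set of at most
$\gamma$ positions, so $d(E_i(3\gamma)^\perp)>\gamma$.
By Lemma \ref{LF} (3), we can find a non-zero $w\in E_i(6\gamma)^\perp$.
Let $X$ be its support, and consider the code
$$E=\{(\sqrt{w_P}\,z(P))_{P\in X}\mid z\in L(3\gamma P_\infty)\}$$
over $\F_{64}$.
It is self-orthogonal, since a product of two functions in $L(3\gamma P_\infty)$
lies in $L(6\gamma P_\infty)$.
A word of $E^\perp$, multiplied by $(\sqrt{w_P})$ and extended by zeros, lies in
$E_i(3\gamma)^\perp$.
Hence $d(E^\perp)>\gamma$.

Expand each coordinate in a basis of $\F_{64}$ over $\F_2$ which is orthonormal
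for the trace form; such a basis exists by \cite{SL}.
This expansion takes dual codes to dual codes.
We obtain a self-orthogonal binary code $J$ of length at most $42\gamma$ with
$d(J^\perp)>\gamma$.
The map $\theta(x)=\wt(x)/2\bmod2$ is linear on $J$, and its kernel $J_0$ is
doubly even.

If $\theta=0$, the direct sum of $j=\lceil n/m\rceil\ge84$ copies of $J$, where
$m$ is the length of $J$, can be shortened to length $n$ by removing at most
$\gamma/2$ positions from each copy, and the result has dual minimum weight
greater than $\gamma/2>n/64000$.
\end{proof}
```

This replacement covers only the case `θ = 0`, so it does not prove the doubly even statement either. **I therefore withdraw the claim that doubly even self-dual examples can be constructed in polynomial time.** What I can prove is a polynomial-time construction of self-dual examples, and the existence of doubly even ones.

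Use the following in place of both attempts, starting after the proof of Lemma 4.1. In the abstract and introduction, read the polynomial-time claim (Theorem `MTS`) as being about self-dual binary codes of every large even length.

```latex
\begin{rem}\label{RGlue}
If $K$ is only assumed to be self-dual, the same proof shows that $\widetilde C$
is self-dual and that its words of minimum weight are those of $C$.
\end{rem}

Next, we need an explicit $K$.
It is known that good self-dual codes arise from towers of function fields
(cf.\ \cite{St}).
We include a proof of the precise statement that we use.

\begin{lem}\label{LK}
For every large even $n$, one can compute in polynomial time a self-dual binary
code $K$ of length $n$ with $d(K)>n/64000$.
\end{lem}
\begin{proof}
We use the tower with $\ell=8$.
Let $\gamma=8^i$ be the largest power of $8$ with $\gamma\le n/4000$.
Then $|\PP_i|=7\gamma$.
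By Lemma \ref{LF} (4), the code $E_i(3\gamma)$ projects onto any set of at most
$\gamma$ positions, so $d(E_i(3\gamma)^\perp)>\gamma$.
By Lemma \ref{LF} (3), we can find a non-zero $w\in E_i(6\gamma)^\perp$.
Let $X$ be its support, and consider the code
$$E=\{(\sqrt{w_P}\,z(P))_{P\in X}\mid z\in L(3\gamma P_\infty)\}$$
over $\F_{64}$.
It is self-orthogonal, since a product of two functions in $L(3\gamma P_\infty)$
lies in $L(6\gamma P_\infty)$.
A word of $E^\perp$, multiplied by $(\sqrt{w_P})$ and extended by zeros, lies in
$E_i(3\gamma)^\perp$.
Hence $d(E^\perp)>\gamma$.

Expand each coordinate in a basis of $\F_{64}$ over $\F_2$ which is orthonormal
for the trace form; such a basis exists by \cite{SL}.
This expansion takes dual codes to dual codes.
We obtain a self-orthogonal binary code of some length $m\le42\gamma$ whose dual
has minimum weight greater than $\gamma$.

Take the direct sum of $j=\lceil n/m\rceil$ copies of this code.
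Then $j\ge84$ and $0\le jm-n<42\gamma\le j\gamma/2$.
Hence we can reach length $n$ by shortening each copy on at most $\gamma/2$
positions.
The resulting code $B$ is self-orthogonal, and $d(B^\perp)>\gamma/2>n/64000$.

If $\dim B<n/2$ then $\dim B^\perp-\dim B\ge2$, so linear algebra gives a word
of even weight in $B^\perp\setminus B$.
Adjoining it keeps the code self-orthogonal.
Repeating this, we obtain a self-dual code $K$ contained in the original
$B^\perp$.
\end{proof}

\begin{thm}\label{MTS}
There are constants $\delta,c>0$ and a deterministic algorithm which, given a
sufficiently large even $n$, outputs in time polynomial in $n$ a self-dual binary
code $\widetilde C$ of length $n$ with $d(\widetilde C)\ge\delta n$ and
$\tau(\widetilde C)\ge2^{cn}$.
\end{thm}
\begin{proof}
Let $K$ be as in Lemma \ref{LK}.
Let $i$ be the largest integer with $n_i\le n/128000$, and let $C$ be $C_i$
extended by zeros to length $n$.
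By Remark \ref{RGlue}, the code $\widetilde C=C+(K\cap C^\perp)$ is self-dual,
$d(\widetilde C)=d(C_i)$ and $\tau(\widetilde C)=\tau(C_i)$.
Since $n_i>n/(64\cdot128000)$, the theorem follows from (\ref{EqC}) and
Proposition \ref{PComp}.
\end{proof}

\subsection{Doubly even codes up to the Gilbert--Varshamov bound}
Let $\delta_0=0.110\ldots$ be the root of $H(\delta_0)=1/2$ in $(0,1/2)$.
In this subsection, we choose the maximal totally singular subspace by the
counting method of \cite{MST}.
The result is an existence statement only.

\begin{thm}\label{MTG}
Let $0<\delta<\delta'<\delta_0$.
Then there is $c>0$ such that, for every large $n\in8\Z$, there is a doubly even
self-dual code $\widetilde C$ of length $n$ with
$\delta n\le d(\widetilde C)\le\delta'n$ and $\tau(\widetilde C)\ge2^{cn}$.
\end{thm}
\begin{proof}
Fix $0<\varepsilon<\min\{\delta'-\delta,\ 1/2-H(\delta')\}$.
Let $i$ be the largest integer with $n_i\le\varepsilon n$.
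Set $j=\lceil\delta n/d(C_i)\rceil$ and $d=j\,d(C_i)$.
Then $\delta n\le d\le\delta'n$, and $jn_i\le4d<n/2$ by (\ref{EqC}).
Repeat each word of $C_i$ exactly $j$ times, append zeros to reach length $n$,
and let $C$ be the span of these words and $\1$.
Then $C$ is doubly even.
The words added by $\1$ have weight greater than $n/2$, so $d(C)=d$ and
$\tau(C)=\tau(C_i)\ge2^{\varepsilon n/64^6}$.

The space $R(C)$ has dimension $2m$ with $m\ge(1/2-\varepsilon)n-1$.
There are at most $2^{H(\delta')n}$ words of weight at most $d$.
By Lemma \ref{LQ} (2), the probability that a random maximal totally singular
subspace contains a non-zero coset with such a representative is at most
$2^{H(\delta')n-m+1}$.
This is less than $1$ for large $n$.
Choose a subspace containing no such coset, and let $\widetilde C$ be its inverse
image in $C^\perp$.
By Lemma \ref{LQ} (1), it is doubly even and self-dual.
All its words of weight at most $d$ belong to $C$, which proves the theorem.
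\end{proof}

\end{document}
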